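\documentclass[10pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\co}{\,{:}\,}
\newcommand{\Hint}{\mathcal{H}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\funext}{\mathsf{funext}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\iscontr}{\mathsf{iscontr}}
\newcommand{\isind}{\mathsf{isind}}
\newcommand{\ishinit}{\mathsf{ishinit}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\FibAlg}{\mathsf{FibAlg}}
\newcommand{\AlgSec}{\mathsf{AlgSec}}
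\renewcommand{\sup}{\mathrm{sup}}

\begin{document}

\title{Induction and homotopy-initiality via algebra relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Awodey, Gambino and Sojakova that, in intensional
type theory with function extensionality, an algebra for a polynomial functor is inductive
if and only if it is homotopy-initial. Both implications follow from one equivalence of
types, a version for algebras of the type-theoretic axiom of choice. The proof needs no
description of the paths between algebra morphisms, no composition of algebra morphisms
and no calculation with the groupoid laws.
\end{abstract}

\maketitle

\section*{Introduction}

An inductive type can be specified by an induction principle or by a universal property.
For W-types in extensional type theory the two specifications have long been known to
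agree~\cite{Dybjer,MP}. Awodey, Gambino and Sojakova~\cite{AGS12,AGS} showed that they
agree in intensional type theory too. Their main theorem~\cite[Theorem~5.10]{AGS} says that
an algebra for a polynomial functor satisfies the elimination rule, with a propositional
computation rule, exactly when it is \emph{homotopy-initial}, that is, when its type of
morphisms into any algebra is contractible.

The natural numbers already show where the difficulty lies. Let $D$ be a type with a point
and a function $d \co D \to D$. A morphism from $\mathbb{N}$ to $D$ consists of a function
$f$, a path witnessing that $f$ preserves the point, and paths
$\bar f_n \co \Id(f(\suc\, n), d(fn))$. Given a second morphism $g$, induction readily
produces paths $\alpha_n \co \Id(fn, gn)$. To identify $f$ and $g$ as morphisms, however,
one must also compare their witnesses, and this leads to squares of paths
\[
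\xymatrix@C=1.8cm{
f(\suc\, n) \ar[r]^-{\bar f_n} \ar[d]_{\alpha_{\suc\, n}} & d(fn) \ar[d]^{d(\alpha_n)} \\
g(\suc\, n) \ar[r]_-{\bar g_n} & d(gn) \, . }
\]
The proof in~\cite{AGS} is organized around such squares. It first identifies the paths
between morphisms with \emph{algebra homotopies}, which are homotopies with fillers for the
squares. One implication then constructs the fillers, and the other uses them to derive the
computation rule by a calculation with transport functions. Algebra homotopies are also the
method of~\cite[Sections~5.4 and~5.5]{HoTT}, and of the analogous results
in~\cite{Sojakova} and~\cite[Section~6.3]{GS}. There is a quick categorical argument with
products and equalizers, given for instance in~\cite{QIIT}, but there the carriers are sets,
so that the squares have fillers automatically.

Our aim is to prove the theorem, for arbitrary carriers, without handling these squares. The
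idea is to regard $gn$ and $\alpha_n$ as a single point of the contractible type
$(\Sigma w \co D)\,\Id(fn,w)$. The path $\bar g_n$ and the computation rule for $\alpha$ then
form a single path in a contractible type, about which nothing has to be checked. To make
this precise, we consider relations $R$ between algebras $C$ and $D$ that are preserved by
the structure maps, and prove an equivalence
\begin{equation}
\tag{$*$} \label{equ:intro}
\AlgSec(C, \Sigma R) \simeq (\Sigma g \co \Alg(C,D)) \, \AlgSec(C, R_g) \, ,
\end{equation}
where $(\Sigma R)(z) = (\Sigma w \co D) R(z,w)$ and $R_g(z) = R(z,gz)$. This is the
type-theoretic axiom of choice, with algebra morphisms in place of functions and algebra
sections in place of dependent functions. Taking $R(z,w) = \Id(fz,w)$ shows that inductive
algebras are homotopy-initial. Taking $R(z,w) = E(w)$, for a fibered algebra~$E$, shows the
converse.

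The ingredients have well-known antecedents. Relations preserved by the structure maps are
the logical relations, or congruences, used in the study of induction by Hermida and
Jacobs~\cite{HJ} and by Kaposi and Kov\'acs~\cite{KK}. In the presence of uniqueness of
identity proofs, \eqref{equ:intro} is an instance of the familiar behaviour of dependent sums
in the models of type theory formed by algebras (cf.~\cite{KKA,Kovacs}). Our first implication
imitates Voevodsky's proof that weak function extensionality implies function
extensionality~\cite[Theorem~4.9.5]{HoTT}; a retraction, verified by a calculation with
paths, is also how Escard\'o~\cite{Escardo} obtains the universal property of $\mathbb{N}$.
Our second implication keeps the classical idea, used in~\cite{AGS}, of mapping into the total
algebra of $E$. The contribution of this paper is the observation, which we have not found in
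the literature, that~\eqref{equ:intro} yields both implications in the untruncated setting
and leaves no coherence condition to verify.

\smallskip

\noindent
\emph{Formalization.} The proofs below have not been checked in a proof assistant. They rely
only on the general facts about types recalled in Section~\ref{sec:prelim}, and on no result
about algebras.

\smallskip

\noindent
\emph{Organization of the paper.} Section~\ref{sec:prelim} fixes the type theory.
Section~\ref{sec:alg} recalls the basic definitions concerning algebras and
proves~\eqref{equ:intro}. Section~\ref{sec:hinit} proves the theorem and deduces the
characterization of W-types up to equivalence.

\section{Type-theoretic preliminaries}
\label{sec:prelim}

\subsection*{The type theory $\Hint$}
We work in the type theory $\Hint$ of~\cite{AGS}. This is intensional Martin-L\"of type theory
with $\Sigma$-types, $\Pi$-types, identity types and a universe $\U$ closed under them,
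extended by the judgemental $\eta$-rule for $\Pi$-types and by function extensionality. We do
not assume univalence, uniqueness of identity proofs or a judgemental $\eta$-rule for
$\Sigma$-types.

The symbol $=$ denotes judgemental equality and $\simeq$ denotes equivalence of types. Elements
of identity types are called \emph{paths}. If $Y$ is a dependent type over $X$, a path
$p \co \Id_X(a,a')$ has transport functions $p_! \co Y(a) \to Y(a')$ and
$p^* \co Y(a') \to Y(a)$, which are judgementally the identity when $p = \refl(a)$. We write $fu$
for the composite $(\lambda y) f(uy)$ of two functions, also when they are dependent.

\subsection*{Standard equivalences}
We need the descriptions of paths in $\Pi$-types and in $\Sigma$-types, and the type-theoretic
axiom of choice~\cite[Theorems~4.9.5, 2.7.2 and~2.15.7]{HoTT}, all of which are provable
in~$\Hint$:
\begin{align}
\Id(f,g) & \simeq (\Pi x \co X) \, \Id(fx, gx) \, , \label{equ:pi} \\
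\Id\big((a,b), (a',b')\big) & \simeq (\Sigma p \co \Id(a,a')) \, \Id(b, p^* b') \, ,
  \label{equ:sigma} \\
(\Pi x \co X)(\Sigma y \co Y(x)) Z(x,y) & \simeq
  \big(\Sigma g \co (\Pi x \co X) Y(x)\big) (\Pi x \co X) Z(x, gx) \, . \label{equ:ac}
\end{align}
From right to left, \eqref{equ:pi} is written $\funext$, and~\eqref{equ:ac} sends $(g,s)$ to
$(\lambda x)(gx, sx)$. We also use the routine manipulations of $\Sigma$-types and $\Pi$-types:
currying, regrouping, exchanging independent variables, replacing the fibers by equivalent
types, and reindexing along an equivalence.

\subsection*{Contractible types}
A type $X$ is \emph{contractible} if $\iscontr(X) \defeq (\Sigma a \co X)(\Pi x \co X)\,\Id(a,x)$
is inhabited. The following facts are in~\cite[Section~3.11]{HoTT}.
\begin{enumerate}
\item[(C1)] For $a \co X$, the type $(\Sigma x \co X)\, \Id(a,x)$ is contractible.
\item[(C2)] If every $Y(x)$ is contractible, then so is $(\Pi x \co X) Y(x)$, and so is
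$(\Sigma x \co X) Y(x)$ when $X$ is contractible. The identity types of a contractible type are
contractible.
\item[(C3)] A retract of a contractible type is contractible. In particular, contractibility is
invariant under equivalence.
\item[(C4)] If $X$ is contractible and $a \co X$, then $(\Sigma x \co X) Y(x) \simeq Y(a)$.
\end{enumerate}

\section{Algebras and their relations}
\label{sec:alg}

\subsection*{Algebras, morphisms and sections}
Let us fix $A \co \U$ and $B \co A \to \U$. The associated polynomial functor sends $C \co \U$ to
$PC \defeq (\Sigma x \co A)(B(x) \to C)$, and acts on functions by $(Pf)(x,u) = (x, fu)$. The
next two definitions are from~\cite[Section~4]{AGS}. Throughout, $(\Pi x,u)$ abbreviates
$(\Pi x \co A)(\Pi u \co B(x) \to C)$.

\begin{definition}
A \emph{$P$-algebra} consists of $C \co \U$ and $\sup_C \co PC \to C$. We write $\Alg$ for the
type of $P$-algebras. The type of \emph{morphisms} from $C$ to $D$ is
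\[
\Alg(C,D) \defeq (\Sigma f \co C \to D)(\Pi x,u)\, \Id\big( f(\sup_C(x,u)), \, \sup_D(x, fu) \big) \, .
\]
\end{definition}

We write morphisms as $(f, \bar f)$, or just $f$. The \emph{identity morphism} $1_C$ consists of
the identity function and the paths $\refl(\sup_C(x,u))$, which have the required type by the
$\eta$-rule for $\Pi$-types.

\begin{definition}
A \emph{fibered $P$-algebra} over a $P$-algebra $C$ consists of $E \co C \to \U$ and a structure
map
\[
e \co (\Pi x,u) \Big( \big( (\Pi y \co B(x)) E(uy) \big) \to E(\sup_C(x,u)) \Big) \, .
\]
We write $\FibAlg(C)$ for the type of these. The type of \emph{sections} of $E = (E,e)$ is
\[
\AlgSec(C,E) \defeq \big(\Sigma f \co (\Pi z \co C) E(z)\big)(\Pi x,u)\,
\Id\big( f(\sup_C(x,u)), \, e(x,u,fu) \big) \, .
\]
\end{definition}

A $P$-algebra $D$ determines a \emph{constant} fibered $P$-algebra over $C$, with fibers $D$ and
structure map $(x,u,v) \mapsto \sup_D(x,v)$. Its type of sections is judgementally equal to
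$\Alg(C,D)$.

\begin{remark} \label{rem:pointwise}
In~\cite{AGS}, the witness $\bar f$ of a morphism is one path between the functions
$f \circ \sup_C$ and $\sup_D \circ Pf$, and similarly for sections. By~\eqref{equ:pi} and
currying, the types of morphisms and of sections defined there are equivalent to those above, by
equivalences that keep the function $f$. Being inhabited and being contractible are invariant
under equivalence, so the choice of presentation does not affect Theorem~\ref{thm:main}.
\end{remark}

\subsection*{Algebra relations}
Let us now fix $P$-algebras $C$ and $D$.

\begin{definition}
A \emph{$P$-algebra relation} from $C$ to $D$ consists of $R \co C \to D \to \U$ and a function
$r$ giving an element
\[
r(x,u,v,t) \co R\big( \sup_C(x,u), \sup_D(x,v) \big)
\]
for all $x \co A$, $u \co B(x) \to C$, $v \co B(x) \to D$ and $t \co (\Pi y \co B(x)) R(uy,vy)$.
\end{definition}

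There are two ways to turn a $P$-algebra relation into a fibered $P$-algebra over $C$. We may sum
over its second variable, or substitute for that variable a morphism $g = (g, \bar g)$ from $C$
to $D$. The fibers and structure maps are as follows:
\begin{align*}
(\Sigma R)(z) & \defeq (\Sigma w \co D) R(z,w) \, , &
(x,u,t) & \mapsto \big( \sup_D(x, \pi_1 t), \, r(x,u,\pi_1 t, \pi_2 t) \big) \, , \\
R_g(z) & \defeq R(z, gz) \, , &
(x,u,t) & \mapsto (\bar g_{x,u})^* \, r(x,u,gu,t) \, .
\end{align*}
In the second line we transport in the dependent type $R(\sup_C(x,u), -)$ over $D$, from the
fiber over $\sup_D(x,gu)$ to the fiber over $g(\sup_C(x,u))$.

\begin{lemma} \label{lem:choice}
For every $P$-algebra relation $R$ from $C$ to $D$, there is an equivalence
\[
\AlgSec(C, \Sigma R) \simeq (\Sigma g \co \Alg(C,D)) \, \AlgSec(C, R_g) \, .
\]
\end{lemma}

\begin{proof}
Let $g$ range over $C \to D$ and $s$ over $(\Pi z \co C) R(z,gz)$. In the scope of $g$, $s$, $x$
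and $u$, we abbreviate
\[
c \defeq \sup_C(x,u) \, , \qquad d \defeq \sup_D(x,gu) \, , \qquad
\rho \defeq r(x,u,gu,su) \co R(c,d) \, .
\]
For $k = (\lambda z)(gz,sz)$ we have $kc = (gc,sc)$, and the structure map of $\Sigma R$ sends
$(x,u,ku)$ to $(d,\rho)$, both judgementally. Hence
\begin{align*}
\AlgSec(C, \Sigma R)
& \simeq (\Sigma g)(\Sigma s)(\Pi x,u) \, \Id\big( (gc,sc), (d,\rho) \big)
  && \text{by \eqref{equ:ac}} \\
& \simeq (\Sigma g)(\Sigma s)(\Pi x,u)(\Sigma p \co \Id(gc,d)) \, \Id( sc, p^* \rho )
  && \text{by \eqref{equ:sigma}} \\
& \simeq (\Sigma g)(\Sigma s)\big(\Sigma \bar g \co (\Pi x,u)\,\Id(gc,d)\big)
  (\Pi x,u) \, \Id\big( sc, (\bar g_{x,u})^* \rho \big)
  && \text{by \eqref{equ:ac}.}
\end{align*}
The type of $\bar g$ does not depend on $s$, so we may exchange these two variables. Then
$(g, \bar g)$ ranges over $\Alg(C,D)$, and the remaining two components range over
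$\AlgSec(C,R_g)$.
\end{proof}

\section{Homotopy-initial algebras}
\label{sec:hinit}

\subsection*{Induction and homotopy-initiality}
We recall the two properties to be compared~\cite[Definitions~5.1 and~5.6]{AGS}. The first
expresses the elimination rule for W-types together with its propositional computation rule.

\begin{definition}
A $P$-algebra $C$ is \emph{inductive} if $\isind(C)$ is inhabited, and \emph{homotopy-initial}
if $\ishinit(C)$ is inhabited, where
\begin{align*}
\isind(C) & \defeq (\Pi E \co \FibAlg(C)) \, \AlgSec(C,E) \, , \\
\ishinit(C) & \defeq (\Pi D \co \Alg) \, \iscontr(\Alg(C,D)) \, .
\end{align*}
\end{definition}

\begin{theorem}[Awodey, Gambino and Sojakova] \label{thm:main}
In $\Hint$ there is an element of the type
\[
(\Pi C \co \Alg) \big( \isind(C) \leftrightarrow \ishinit(C) \big) \, .
\]
\end{theorem}

\begin{proof}
Suppose that $C$ is inductive and let $D$ be a $P$-algebra. The constant fibered $P$-algebra on
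$D$ has a section, which is a morphism $(f, \bar f)$ from $C$ to $D$. Define a $P$-algebra
relation from $C$ to $D$ by
\[
R(z,w) \defeq \Id_D(fz,w) \, , \qquad r(x,u,v,t) \defeq \funext(t)_! \, (\bar f_{x,u}) \, ,
\]
where we transport along $\funext(t) \co \Id(fu,v)$ in the dependent type
$\Id\big(f(\sup_C(x,u)), \sup_D(x,-)\big)$. The fibers of $\Sigma R$ are contractible by~(C1),
so $\AlgSec(C,\Sigma R)$ is contractible by~(C2). By Lemma~\ref{lem:choice}, the domain of the
projection
\[
\pi_1 \co \big( (\Sigma g \co \Alg(C,D)) \, \AlgSec(C,R_g) \big) \to \Alg(C,D)
\]
is therefore contractible. Applying the given element of $\isind(C)$ to each $R_g$ yields a right
inverse of this projection. Hence $\Alg(C,D)$ is contractible by~(C3).

Conversely, suppose that $C$ is homotopy-initial and let $(E,e)$ be a fibered $P$-algebra
over~$C$. Define a $P$-algebra relation from $C$ to $C$ by
\[
R(z,w) \defeq E(w) \, , \qquad r(x,u,v,t) \defeq e(x,v,t) \, .
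\]
The fibers of $\Sigma R$ do not depend on $z$, and its structure map does not depend on $u$. Thus
$\Sigma R$ is the constant fibered $P$-algebra on a $P$-algebra $E'$ with carrier
$(\Sigma w \co C) E(w)$. Also, $R_{1_C}$ is judgementally equal to $(E,e)$, since transport along
$\refl$ is the identity. As $\Alg(C,C)$ is contractible, Lemma~\ref{lem:choice} and~(C4) give
\[
\Alg(C,E') \simeq (\Sigma g \co \Alg(C,C)) \, \AlgSec(C,R_g) \simeq \AlgSec(C,E) \, .
\]
The type on the left is contractible. Hence so is $\AlgSec(C,E)$, and its center is the required
section.
\end{proof}

\begin{remark}
In the first half of the proof, the elements of $\AlgSec(C,R_g)$ play the part of algebra
homotopies from $f$ to $g$. We never have to compare them with paths, and indeed the formula
for~$r$ is never used: any element of its type would do. In the second half, the path from an
endomorphism to~$1_C$ enters only through~(C4), and is never taken apart.

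In this way Lemma~\ref{lem:choice} replaces the following parts of~\cite{AGS}: the composition of
morphisms and the pseudo-functoriality of $P$; the two notions of algebra homotopy and their
comparison with paths (Lemmas~4.4 and~4.8); the $\eta$-rules and coherence rules
(Propositions~5.4 and~5.8); and the three claims in the proof of Theorem~5.10. Outside the general
facts of Section~\ref{sec:prelim}, the argument neither composes nor inverts a path.
\end{remark}

The proof also gives the uniqueness of sections, and with it the stronger form of the theorem
in~\cite[Corollary~5.11]{AGS}.

\begin{corollary}
If $C$ is inductive, then $\AlgSec(C,E)$ is contractible for every fibered $P$-algebra $E$
over~$C$. For every $P$-algebra $C$, the types $\isind(C)$ and $\ishinit(C)$ are equivalent mere
propositions.
\end{corollary}

\begin{proof}
An inductive algebra is homotopy-initial, so the first claim was shown in the second half of the
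proof of Theorem~\ref{thm:main}. By~(C2), the type $\isind(C)$ is then contractible whenever it is
inhabited, and so it is a mere proposition. The type $\ishinit(C)$ is a product of mere
propositions~\cite[Lemma~3.11.4]{HoTT}, and hence a mere proposition. Mere propositions that imply
each other are equivalent.
\end{proof}

\begin{remark}
The argument applies equally to bipointed types, giving~\cite[Theorem~3.10]{AGS}. A relation from
$(C,c_0,c_1)$ to $(D,d_0,d_1)$ is then a family $R$ with elements $r_i \co R(c_i,d_i)$ for
$i = 0,1$. The distinguished elements of $\Sigma R$ are $(d_i,r_i)$, and those of $R_g$ are
$(\bar g_i)^* r_i$. In Lemma~\ref{lem:choice} one reads $(\Pi x,u)$ as the binary product
over~$i$, and in the two halves of Theorem~\ref{thm:main} one takes $r_i = \bar f_i$ and
$r_i = e_i$, respectively.
\end{remark}

\subsection*{Characterization of W-types}
For completeness, we deduce the description of the algebras equivalent to a
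W-type~\cite[Corollary~5.12]{AGS}. Assume the usual rules for W-types, so that
$W \defeq (\W x \co A)B(x)$ is a $P$-algebra. The composite of morphisms $(f,\bar f)$ and
$(g,\bar g)$ consists of $gf$ and the paths $g(\bar f_{x,u})$ followed by $\bar g_{x,fu}$. A
morphism is a \emph{$P$-algebra equivalence} if it has a left and a right inverse, up to paths
between morphisms. We shall use only the underlying functions of composites and identities, so
the next proof applies to both presentations in Remark~\ref{rem:pointwise}.

\begin{corollary}
For a $P$-algebra $C$, each of the following conditions implies the others:
\begin{enumerate}[(i)]
\item $C$ is homotopy-initial, or equivalently inductive;
\item there is a $P$-algebra equivalence from $C$ to $W$;
\item there is a morphism from $C$ to $W$ whose underlying function is an equivalence.
\end{enumerate}
Moreover, a type $C \co \U$ is equivalent to $W$ if and only if it is the carrier of a
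homotopy-initial $P$-algebra.
\end{corollary}

\begin{proof}
The elimination and computation rules make $W$ inductive, and hence homotopy-initial. If~(i)
holds, there are morphisms between $C$ and $W$ in both directions, and they are mutually inverse
because $\Alg(C,C)$ and $\Alg(W,W)$ are contractible. This gives~(ii). Condition~(ii)
implies~(iii), since a function with a left and a right inverse is an equivalence.

Let $(f, \bar f)$ be as in~(iii). For every $P$-algebra $D$ we have
\begin{align*}
\Alg(W,D)
& \simeq (\Sigma g \co W \to D)(\Pi x,u) \, \Id\big( g(\sup_W(x,fu)), \, \sup_D(x,gfu) \big) \\
& \simeq (\Sigma g \co W \to D)(\Pi x,u) \, \Id\big( gf(\sup_C(x,u)), \, \sup_D(x,gfu) \big) \\
& \simeq \Alg(C,D) \, .
\end{align*}
The first step reindexes along the equivalence $u \mapsto fu$, the second is transport along
$\bar f_{x,u}$, and the third reindexes along the equivalence $g \mapsto gf$. So $\Alg(C,D)$ is
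contractible, which proves~(i).

For the last claim, one direction is the implication from~(i) to~(iii). For the other, let
$f \co C \to W$ be an equivalence with quasi-inverse $f'$, and put
$\sup_C(x,u) \defeq f'(\sup_W(x,fu))$. The homotopy from $ff'$ to the identity makes $f$ a
morphism, so~(iii) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{QIIT}
T.~Altenkirch, P.~Capriotti, G.~Dijkstra, N.~Kraus and F.~Nordvall Forsberg.
Quotient inductive-inductive types.
In \emph{FoSSaCS 2018}. arXiv:1612.02346.

\bibitem{AGS12}
S.~Awodey, N.~Gambino and K.~Sojakova.
Inductive types in homotopy type theory.
In \emph{LICS 2012}. arXiv:1201.3898.

\bibitem{AGS}
S.~Awodey, N.~Gambino and K.~Sojakova.
Homotopy-initial algebras in type theory.
\emph{Journal of the ACM}, 63(6), 2017. arXiv:1504.05531.
Numbered references are to the arXiv version of April 2015.

\bibitem{Dybjer}
P.~Dybjer.
Representing inductively defined sets by wellorderings in Martin-L\"of's type theory.
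\emph{Theoretical Computer Science}, 176:329--335, 1997.

\bibitem{Escardo}
M.~H.~Escard\'o.
Introduction to univalent foundations of mathematics with Agda.
Lecture notes, 2019. arXiv:1911.00580.

\bibitem{GS}
H.~R.~Gylterud and E.~Stenholm.
Univalent material set theory.
2023. arXiv:2312.13024.

\bibitem{HJ}
C.~Hermida and B.~Jacobs.
Structural induction and coinduction in a fibrational setting.
\emph{Information and Computation}, 145(2):107--152, 1998.

\bibitem{KK}
A.~Kaposi and A.~Kov\'acs.
Signatures and induction principles for higher inductive-inductive types.
\emph{Logical Methods in Computer Science}, 16(1), 2020. arXiv:1902.00297.

\bibitem{KKA}
A.~Kaposi, A.~Kov\'acs and T.~Altenkirch.
Constructing quotient inductive-inductive types.
\emph{Proceedings of the ACM on Programming Languages}, 3(POPL), 2019.

\bibitem{Kovacs}
A.~Kov\'acs.
\emph{Type-Theoretic Signatures for Algebraic Theories and Inductive Types}.
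PhD thesis. arXiv:2302.08837.

\bibitem{MP}
I.~Moerdijk and E.~Palmgren.
Wellfounded trees in categories.
\emph{Annals of Pure and Applied Logic}, 104:189--218, 2000.

\bibitem{Sojakova}
K.~Sojakova.
Higher inductive types as homotopy-initial algebras.
In \emph{POPL 2015}. arXiv:1402.0761.

\bibitem{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
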